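\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}[1]{|#1|_{\mathrm{op}}}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}
\newcommand{\wk}[1]{\|#1\|_{L^{1,\infty}(U,V)}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\title{Sawyer's mixed weak type inequality for matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

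\begin{document}

\begin{abstract}
We show that Sawyer's mixed weak type $(1,1)$ inequality does not extend
to matrix weights. It fails for the Hilbert transform and for the maximal
operator when one weight is a $2\times2$ matrix $A_1$ weight and the other
is a scalar $A_1$ weight. For matrix weights $U\in\A_1$ and
$V\in\A_\infty$ we prove the inequality with a correction that is
logarithmic in the condition number of $UV$, and we show that the
logarithm is sharp. No correction is needed over the reverse H\"older
classes $U\in RH_q$, $V\in RH_r$ if and only if $1/q+1/r\le1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about mixed weak type inequalities with matrix weights. We
begin with what is known for scalar weights. Let $M$ be the
Hardy--Littlewood maximal operator over cubes and let $H$ be the Hilbert
transform. A weight $u$ is in $A_1$ if $Mu\le Cu$ almost everywhere, and
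$A_\infty$ is the union of the Muckenhoupt classes $A_p$. Muckenhoupt and
Wheeden~\cite{MW} proved that on the line, if $u\in A_1$ and $T$ is $M$ or
$H$, then
\begin{equation}\label{eq:MW}
 |\{x: u(x)|Tf(x)|>t\}|\le\frac Ct\int |f|u\,dx .
\end{equation}
Sawyer~\cite{S} proved a version with two weights: if $u,v\in A_1(\R)$ and
$T=M$, then
\begin{equation}\label{eq:Sawyer}
 uv\big(\{x: |Tf(x)|>t\,v(x)\}\big)\le\frac Ct\int |f|u\,dx .
\end{equation}
Together with the Jones factorization theorem and interpolation, this gives
the $A_p$ theorem of Muckenhoupt. Sawyer conjectured \eqref{eq:Sawyer} for
the Hilbert transform. Cruz-Uribe, Martell and P\'erez~\cite{CMP} proved
it in $\R^d$, for $M$ and for every Calder\'on--Zygmund operator (CZO),
when $u\in A_1$ and either $v\in A_1$ or $uv\in A_\infty$. Li, Ombrosi and
P\'erez~\cite{LOP} then proved it for all $u\in A_1$ and $v\in A_\infty$.
Their theorem contains \eqref{eq:MW} as the case $v=u^{-1}$. It assumes
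nothing about the product $uv$, which need not be locally integrable.

We turn to matrix weights. A matrix weight is a locally integrable
function $W$ on $\R^d$ whose values are, almost everywhere, positive
definite $n\times n$ matrices. For each cube $Q$ it has a reducing matrix,
that is, a positive definite matrix $W_Q$ with
\[
 |W_Q\xi|\approx\avg{Q}|W(x)\xi|\,dx,\qquad \xi\in\C^n,
\]
where the constants depend only on $n$. The classes $\A_1$ and $\A_\infty$
are defined, respectively, by the conditions
\[
 \sup_Q\esssup_{x\in Q}\op{W_QW(x)^{-1}}<\infty,
 \qquad
 \sup_Q\avg{Q}\op{W_QW(x)^{-1}}^{\delta}\,dx<\infty
\]
(the second for some $\delta>0$). The first class is due to Frazier and
Roudenko~\cite{FR}. The second is the class $A_{1,\infty}$ of
Volberg~\cite{V}; see \cite[Proposition~4.1]{BHYY}. For $n=1$ they are
$A_1$ and $A_\infty$. We write $W\in RH_r$ if the scalar weights
$|W\xi|$, $\xi\ne0$, satisfy the reverse H\"older inequality with exponent
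$r$ and a common constant.

Cruz-Uribe, Isralowitz, Moen, Pott and Rivera-R\'ios~\cite{CIMPR} extended
\eqref{eq:MW} to $U\in\A_1$, in the form
$\|UTf\|_{L^{1,\infty}}\le C\|Uf\|_{L^1}$. Their quadratic dependence on
the $\A_1$ constant is sharp~\cite{LLOR1}, and the analogous inequalities
for $p>1$ are treated in \cite{CS,LLOR2,BYY2}. The Jones factorization
theorem also holds for matrix weights, by work of Bownik and
Cruz-Uribe~\cite{BC}. As far as we know, whether Sawyer's inequality
\eqref{eq:Sawyer} extends has not been decided in the literature. One
obstacle is that it involves a weighted measure, and there is no agreed
definition of a weak type space with a matrix weight as the measure; see
the discussion in \cite{CIMPR,LLOR2}, and see \cite{N} for one proposal.

We state the problem in the form that interpolation calls for. Let $U$ and
$V$ be matrix weights, which need not commute. Let
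$s_1(x)\ge\dots\ge s_n(x)$ be the singular values of $U(x)V(x)$, and let
$\zeta_1(x),\dots,\zeta_n(x)$ be a measurable orthonormal basis of right
singular vectors. For $F:\R^d\to\C^n$ put
$F_i=\langle V^{-1}F,\zeta_i\rangle$. Then
\begin{equation}\label{eq:coords}
 |UF|^2=\sum_{i=1}^n s_i^2|F_i|^2,\qquad |V^{-1}F|^2=\sum_{i=1}^n|F_i|^2 .
\end{equation}
Thus $\|UF\|_{L^1}$ and $\|V^{-1}F\|_{L^\infty}$ are equivalent to the
$L^1$ and $L^\infty$ norms on one measure space, namely
$\R^d\times\{1,\dots,n\}$ with the measure $s_i(x)\,dx$ on the $i$-th
copy. The weak $L^1$ quasi-norm of that space is
\[
 \wk{F}=\sup_{t>0}\ t\sum_{i=1}^n\int_{\{|F_i|>t\}}s_i\,dx .
\]
Another choice of singular vectors gives an equivalent quasi-norm.
Sawyer's inequality for the pair $(U,V)$ is
\begin{equation}\label{eq:main}
 \wk{Tf}\le C\int_{\R^d}|Uf|\,dx,\qquad f\in L^2(\R^d,\C^n).
\end{equation}
Here $T$ is a CZO acting on each component. We also allow $T$ to be the
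maximal operator $\MM$, by which we mean that $|(Tf)_i(x)|$ is replaced by
\[
 (\MM f)_i(x)=\sup_{Q\ni x}\avg{Q}
 \big|\langle V(x)^{-1}f(y),\zeta_i(x)\rangle\big|\,dy .
\]
For $n=1$, inequality \eqref{eq:main} is \eqref{eq:Sawyer}. For diagonal
weights it is a sum of $n$ copies of \eqref{eq:Sawyer}. For $V=U^{-1}$ it
is the inequality of \cite{CIMPR}. Our first result is that in general it
is false, even under Sawyer's original hypothesis and with one weight
scalar.

\begin{theorem}\label{thm:fail}
Let $1<q,r<\infty$ with $1/q+1/r>1$. There are a $2\times2$ matrix weight
$U\in\A_1\cap RH_q$ on $\R$ and a scalar weight $v\in A_1\cap RH_r$ such
that \eqref{eq:main}, with $V=v\,\Id$, fails for $H$ and for $\MM$.

Moreover, there are functions $g_N\in L^2(\R,\R^2)$ and sets $G_N$ such
that
\[
 \sup_N\int_\R|Ug_N|\,dx<\infty,\qquad
 \int_{G_N}\op{U}\,v\,dx\longrightarrow\infty,
\]
and such that, for almost every $x\in G_N$, the vector $Hg_N(x)$ is an
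eigenvector of $U(x)$ for its largest eigenvalue and $|Hg_N(x)|>v(x)$.
\end{theorem}

The second part shows that the failure is not an artifact of our
definition. On the top eigenline the two weights act as the scalars
$\op{U}$ and $v$. Every definition of weak type that agrees with the
scalar one on that line is ruled out.

Our second result is the optimal substitute. Define
\[
 \kappa=\frac{s_1}{s_n},\qquad \LL=1+M(\log\kappa),\qquad
 M_Uf(x)=\sup_{Q\ni x}\avg{Q}|U(x)f(y)|\,dy .
\]
So $\kappa$ is the condition number of $UV$, and $M_U$ is, up to a change
of normalization, the maximal operator of Christ and Goldberg~\cite{CG}.

\begin{theorem}\label{thm:log}
Let $U\in\A_1$ and $V\in\A_\infty$, and let $T$ be a CZO. For every
measurable function $m$ with $s_n\le m\le s_1$, every
$f\in L^2(\R^d,\C^n)$ and every $t>0$,
\begin{equation}\label{eq:m}
 m\big(\{|UTf|+M_Uf>t\,m\}\big)\le\frac Ct\int_{\R^d}|Uf|\,\LL\,dx .
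\end{equation}
In particular,
\begin{equation}\label{eq:log}
 \wk{Tf}+\wk{\MM f}\le C\int_{\R^d}|Uf|\,\LL\,dx .
\end{equation}
For any $d\ge1$ and $n\ge2$, the factor $\LL$ in \eqref{eq:log} cannot be
replaced by $\Phi(\LL)$ with $\Phi$ nondecreasing and $\Phi(t)=o(t)$ as
$t\to\infty$. This holds both for $\MM$ and for the first Riesz transform.
\end{theorem}

If $n=1$, or if $V=U^{-1}$, then $\LL=1$. So Theorem~\ref{thm:log}
contains both the theorem of \cite{LOP} and the weak $(1,1)$ bounds of
\cite{CIMPR}, although we do not track the constants as those papers do.
The correction can be removed in other cases, and in terms of reverse
H\"older exponents we find the exact range.

\begin{theorem}\label{thm:threshold}
Let $U\in\A_1$ and $V\in\A_\infty$. Then \eqref{eq:main} holds for $\MM$
and for every CZO in each of the following cases:
\begin{enumerate}
\item $s_1,\dots,s_n\in A_\infty$;
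\item $U\in RH_q$ and $V\in RH_r$, where $1/q+1/r\le1$;
\item $U=u\,\Id$ for a scalar weight $u$.
\end{enumerate}
Given $d\ge1$, $n\ge2$ and $1<q,r<\infty$, inequality \eqref{eq:main}
holds for all CZOs, all $U\in\A_1\cap RH_q$ and all
$V\in\A_\infty\cap RH_r$ if and only if $1/q+1/r\le1$. The same is true
for $\MM$.
\end{theorem}

Thus, of the two hypotheses in \cite{CMP}, the condition $uv\in A_\infty$
has a sufficient matrix analogue and the condition $v\in A_1$ does not.

\begin{remark}
If $\kappa$ grows at infinity, then $\LL$ may be identically infinite, and
Theorem~\ref{thm:log} gives no information. The maximal function in $\LL$
cannot be dropped from \eqref{eq:m}. On $\R$ take $w=(1+|x|)^{-1/2}$,
$U=\operatorname{diag}(1,w)$, $V=w\,\Id$ and $m=w^2$. For
$f=(\chi_{[0,1]},0)$ and small $t$, the left side of \eqref{eq:m} is
infinite.
\end{remark}

Section~\ref{sec:prelim} collects the facts that we need about reducing
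matrices and sparse domination. The counterexample is constructed in
Section~\ref{sec:fail}, and Theorems~\ref{thm:log}
and~\ref{thm:threshold} are proved in Section~\ref{sec:positive}.

Cubes have sides parallel to the axes, $m(E)=\int_Em\,dx$, and $q'$ is the
exponent conjugate to $q$. A CZO is an operator bounded on $L^2$ whose
kernel satisfies the standard size and H\"older estimates. The notation
$A\lesssim B$ means $A\le CB$, and $A\approx B$ means
$A\lesssim B\lesssim A$. Constants may depend on $d$, $n$, the operator,
and the constants and exponents in the conditions on $U$ and $V$. They
never depend on $f$, $m$, $t$, $N$ or a cube.

\section{Preliminaries}\label{sec:prelim}

We often use that $\op{AB}=\op{BA}$ for self-adjoint matrices $A$ and $B$.
Applying the definition of $W_Q$ to the columns of a matrix $D$ gives
\begin{equation}\label{eq:reduce}
 \op{W_QD}\approx\avg{Q}\op{W(x)D}\,dx .
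\end{equation}
The next lemma is standard; compare \cite{BHYY}.

\begin{lemma}\label{lem:Ainf}
\textup{(a)} Every $W\in\A_\infty$ belongs to $RH_r$ for some $r>1$. If
$W\in RH_r$, then $\int_Q\op{WW_Q^{-1}}^r\,dx\lesssim|Q|$ for all cubes
$Q$.

\textup{(b)} Let $W$ be measurable and positive definite almost
everywhere. Suppose that there are $\delta>0$ and positive definite
matrices $D_Q$ such that, for all cubes $Q$,
\[
 \int_Q\op{WD_Q^{-1}}\,dx\lesssim|Q|,\qquad
 \int_Q\op{D_QW^{-1}}^\delta\,dx\lesssim|Q| .
\]
Then $W\in\A_\infty$.
\end{lemma}

\begin{proof}
(a) Let $w=|W\xi|$ with $\xi\neq0$. The average of $w$ over $Q$ is
comparable to $|W_Q\xi|$, which is at most $\op{W_QW(x)^{-1}}\,w(x)$.
Hence $w\in A_{1+1/\delta}$ uniformly in $\xi$, and the scalar reverse
H\"older inequality gives the first claim. For the second, apply the
reverse H\"older inequality with $\xi$ equal to each column of $W_Q^{-1}$.

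(b) The first bound shows that $W$ is locally integrable and, by
\eqref{eq:reduce}, that $\op{W_QD_Q^{-1}}\lesssim1$. Therefore
$\op{W_QW^{-1}}\lesssim\op{D_QW^{-1}}$.
\end{proof}

Now fix $U\in\A_1$ and $V\in\A_\infty$. For a cube $Q$ define
\[
 \lambda_Q=\op{UU_Q^{-1}},\qquad \nu_Q=\op{V_Q^{-1}V},\qquad
 \omega_Q=\op{V^{-1}V_Q}.
\]
Since $\A_1\subset\A_\infty$, there are $q,r>1$ and $\delta>0$ such that
\begin{equation}\label{eq:basic}
 \op{U_QU^{-1}}\lesssim1\ \text{ a.e. on }Q,\qquad
 \int_Q\big(\lambda_Q^q+\nu_Q^r+\omega_Q^\delta\big)\,dx\lesssim|Q| .
\end{equation}
Any $q$ and $r$ with $U\in RH_q$ and $V\in RH_r$ will do. Let
$s_1(Q)\ge\dots\ge s_n(Q)$ be the singular values of $U_QV_Q$, and let
$\kappa_Q=s_1(Q)/s_n(Q)$.

\begin{lemma}\label{lem:sing}
For every cube $Q$, every $i$, and almost every $x\in Q$,
\begin{equation}\label{eq:sing}
 s_i(x)\le\lambda_Q(x)\nu_Q(x)\,s_i(Q),\qquad
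 s_i(Q)\lesssim\omega_Q(x)\,s_i(x).
\end{equation}
Furthermore, $1+\log\kappa_Q\lesssim\LL(y)$ for all $y\in Q$.
\end{lemma}

\begin{proof}
The $i$-th singular value of $ABC$ is at most $\op{A}\op{C}$ times that of
$B$. Apply this to
\[
 UV=(UU_Q^{-1})(U_QV_Q)(V_Q^{-1}V),\qquad
 U_QV_Q=(U_QU^{-1})(UV)(V^{-1}V_Q)
\]
to get \eqref{eq:sing}. It follows that
$\kappa_Q\lesssim\lambda_Q\nu_Q\omega_Q\,\kappa$ almost everywhere on $Q$.
Take logarithms, average over $Q$, and use \eqref{eq:basic}.
\end{proof}

We call a family $\Sp$ of cubes from one dyadic grid \emph{sparse}, with
constant $\Lambda>1$, if
\begin{equation}\label{eq:Carleson}
 \sum_{R\in\Sp,\ R\subseteq Q}|R|\le\Lambda|Q|,\qquad Q\in\Sp .
\end{equation}
Given $f$, we set
\[
 a_Q=\avg{Q}|U_Qf|\,dy,\qquad
 \TT_\Sp f=\sum_{Q\in\Sp}a_Q\lambda_Q\chi_Q .
\]

\begin{theorem}[\cite{NPTV,CIMPR}]\label{thm:sparse}
Let $T$ be a CZO and let $f\in L^2(\R^d,\C^n)$ have compact support. There
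are sparse families $\Sp_1,\dots,\Sp_J$, with $J$ and $\Lambda$ depending
only on $d$, such that
\[
 |UTf|+M_Uf\lesssim\sum_{j=1}^J\TT_{\Sp_j}f\qquad\text{almost everywhere.}
\]
\end{theorem}

For $M_U$ this is \cite[Lemma~3.1]{CIMPR}. For $T$ it follows from the
convex body domination of Nazarov, Petermichl, Treil and
Volberg~\cite{NPTV} (see also \cite[Theorem~2.2]{CIMPR}). That theorem
writes $Tf(x)$ as a constant times
\[
 \sum_j\sum_{Q\in\Sp_j}\Big(\avg{Q}k_Q(x,y)f(y)\,dy\Big)\chi_Q(x),
 \qquad |k_Q|\le1,
\]
and it remains to note that $|U(x)f(y)|\le\lambda_Q(x)|U_Qf(y)|$.

\section{Proof of Theorem \ref{thm:fail}}\label{sec:fail}

The eigenvectors of our weight rotate according to the Cantor function.
Matrix weights built from a Cantor set and a monotone function, for which a
commutator has a kernel of one sign, were used by Bu, Yang and
Yuan~\cite{BYY1,BYY2} to prove sharp lower bounds when $p>1$. We also use
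the zeros of a Hilbert transform in the gaps of the Cantor set, a device
that appears in the two-weight example of Lacey, Sawyer and
Uriarte-Tuero~\cite{LSU}.

Since $1/q+1/r>1$, we can fix $\alpha$ with
$1-1/r<\alpha/(1-\alpha)<1/q$. Then $0<\alpha<1/2$, and
\begin{equation}\label{eq:alpha}
 q\alpha<1-\alpha,\qquad r(1-2\alpha)<1-\alpha .
\end{equation}
Constants in this section depend only on $\alpha$, $q$ and $r$.

Let $\rho=2^{-1/\alpha}<1/4$ and $\CC_0=\{[0,1]\}$. Form $\CC_{k+1}$ by
replacing each $I\in\CC_k$ with its two closed end intervals of length
$\rho|I|$. Let $J_I$ be the open gap between them; it contains the middle
half of $I$. The gaps are pairwise disjoint. Distinct intervals of $\CC_k$
are more than $2\rho^k$ apart, and
\begin{equation}\label{eq:one}
 \sum_{I\in\CC_k}|I|^\alpha=1 .
\end{equation}
Let $K_N$ be the union of the intervals in $\CC_N$, and let
$K=\bigcap_NK_N$. Let $\mu$ be the probability measure on $K$ with
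$\mu(I)=|I|^\alpha$ for all intervals $I$ of the construction. Let
$h_N=(2\rho)^{-N}\chi_{K_N}$, so that $\int_Ih_N=|I|^\alpha$ for
$I\in\CC_k$, $k\le N$. An interval of length at most $\rho^k$ meets at
most one member of $\CC_k$, and $h_N\le\rho^{N(\alpha-1)}$. Hence, for
every interval $B$,
\begin{equation}\label{eq:growth}
 \mu(B)+\int_Bh_N\,dy\lesssim\min\{1,|B|\}^\alpha .
\end{equation}

Define
\begin{gather*}
 \Delta(x)=\min\{1,\dist(x,K)\},\qquad u=\Delta^{-\alpha},\qquad
 v=\Delta^{2\alpha-1},\\
 \theta(x)=\mu((-\infty,x]),\qquad e=(\cos\theta,\sin\theta),\qquad
 e^\perp=(-\sin\theta,\cos\theta).
\end{gather*}
The weights are $V=v\,\Id$ and the symmetric matrix $U$ given by
\[
 Ue=e,\qquad Ue^\perp=u\,e^\perp .
\]
Thus $s_1=uv=\Delta^{\alpha-1}$, $s_2=v$ and $\kappa=u$, and we may take
$\zeta_1=e^\perp$.

\begin{lemma}\label{lem:weights}
We have $v\in A_1\cap RH_r$, $u\in A_1$ and $U\in\A_1\cap RH_q$. More
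precisely, for every interval $B$ and every $x\in B\setminus K$,
\begin{equation}\label{eq:UA1}
 \avg{B}\op{U(y)U(x)^{-1}}^q\,dy\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\min\{1,|B|\}$. We claim that, for fixed $0<\gamma<1-\alpha$,
\begin{equation}\label{eq:Delta}
 \avg{B}\Delta^{-\gamma}\,dy\lesssim b^{-\gamma}
 \qquad\text{and}\qquad
 \avg{B}\Delta^{-\gamma}\,dy\lesssim\inf_B\Delta^{-\gamma}.
\end{equation}
If $0<t\le|B|\le1$, then $K\cap3B$ can be covered by $O((|B|/t)^\alpha)$
intervals of length $t$. So
$|\{y\in B:\Delta(y)<t\}|\lesssim t^{1-\alpha}|B|^\alpha$. This gives the
first bound when $|B|\le1$; when $|B|>1$, cover $B$ by unit intervals. The
second bound follows from the first if $\sup_B\Delta\le2b$. Otherwise
$b=|B|$, and $\Delta\ge\frac12\sup_B\Delta$ on $B$ because $\Delta$ is
$1$-Lipschitz. This proves \eqref{eq:Delta}.

By \eqref{eq:alpha} we may take $\gamma=q\alpha$ or
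$\gamma=r(1-2\alpha)$, which gives the claims about $u$ and $v$. Next,
apply $U(y)U(x)^{-1}$ to the orthonormal vectors $e(x)$ and $e^\perp(x)$.
This gives
\[
 \op{U(y)U(x)^{-1}}\le1+u(y)|\theta(x)-\theta(y)|+\frac{u(y)}{u(x)} .
\]
For $x,y\in B$ we have $|\theta(x)-\theta(y)|\lesssim b^\alpha$ by
\eqref{eq:growth}. So the two bounds in \eqref{eq:Delta}, with
$\gamma=q\alpha$, give \eqref{eq:UA1}. By \eqref{eq:reduce}, this implies
$U\in\A_1$. It also shows that the $L^q$ average of $|U\xi|$ over $B$ is
at most $C|U(x)\xi|$ for almost every $x\in B$, so $U\in RH_q$.
\end{proof}

Our test functions point in the direction in which $U$ is small:
\[
 f_N=h_N\,e,\qquad N\ge2 .
\]
On a gap $J_I$ the functions $\theta$, $e$, $e^\perp$ take constant values
$\theta_I$, $e_I$, $e_I^\perp$, and on all of $\R$ we have
\begin{equation}\label{eq:split}
 f_N=h_N\cos(\theta-\theta_I)\,e_I+h_N\sin(\theta-\theta_I)\,e_I^\perp .
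\end{equation}
Let $I\in\CC_k$ with $k\le N-2$. On the rightmost interval of $\CC_{k+2}$
inside $I$ we have $|I|^\alpha/4\le\theta-\theta_I\le1$, and the integral
of $h_N$ over this interval is $|I|^\alpha/4$. Hence
\begin{equation}\label{eq:sine}
 \avg{I}|\sin(\theta-\theta_I)|\,h_N\,dy\gtrsim|I|^{2\alpha-1}.
\end{equation}
The gap $J_I$ does not meet $K_N$, so on $J_I$ we have
$Hf_N=X_Ie_I+Y_Ie_I^\perp$, where
\[
 X_I(x)=\frac1\pi\int\frac{\cos(\theta(y)-\theta_I)}{x-y}h_N(y)\,dy,
 \qquad
 Y_I(x)=\frac1\pi\int\frac{\sin(\theta(y)-\theta_I)}{x-y}h_N(y)\,dy .
\]
Since $\theta$ is nondecreasing and $|\theta-\theta_I|\le1$, the integrand
of $Y_I$ is never positive. We keep only $y\in I$ and use \eqref{eq:sine}
to get
\begin{equation}\label{eq:Y}
 |Y_I(x)|\gtrsim|I|^{2\alpha-1},\qquad x\in J_I .
\end{equation}
We compare this with the weights. At points where $\Delta\approx|I|$,
\begin{equation}\label{eq:sizes}
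 v\approx|I|^{2\alpha-1},\qquad s_1\approx|I|^{\alpha-1}.
\end{equation}
This applies in particular on the middle quarter $I^\circ$ of $I$.

\begin{lemma}\label{lem:test}
We have $\int|Uf_N|\,dx=1$ and $\int|Uf_N|\,\LL\,dx\lesssim N$, while
\[
 \wk{Hf_N}\gtrsim N,\qquad \wk{\MM f_N}\gtrsim N .
\]
\end{lemma}

\begin{proof}
Clearly $|Uf_N|=h_N$. By Jensen's inequality and $u\in A_1$, we have
$\LL\le1+\log Mu\le C+\log u$ almost everywhere. By \eqref{eq:Delta}, the
average of $u$ over $I\in\CC_N$ is $O(2^N)$. So the average of $\LL$ over
$I$ is $O(N)$, which proves the upper bound.

Let $E_N$ be the union of the sets $I^\circ$ with $I\in\CC_k$,
$0\le k\le N-2$. By \eqref{eq:Y} and \eqref{eq:sizes},
$|(Hf_N)_1|=|Y_I|/v\gtrsim1$ on each of these sets. By \eqref{eq:split},
\eqref{eq:sine} and \eqref{eq:sizes}, also $(\MM f_N)_1\gtrsim1$ on $E_N$.
Finally, \eqref{eq:one} and \eqref{eq:sizes} give
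\begin{equation}\label{eq:EN}
 \int_{E_N}s_1\,dx\approx\sum_{k=0}^{N-2}\sum_{I\in\CC_k}|I|^\alpha=N-1,
\end{equation}
and both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
The first assertion follows from Lemmas~\ref{lem:weights}
and~\ref{lem:test}. For the second, we cancel the component $X_I$ on a
small part of each gap. This is cheap near a zero of $X_I$.

We first locate such a zero. Let $j\ge2$ be an integer, let $I\in\CC_k$
with $k\le N-j$, and write $J_I=(p_-,p_+)$ and $t=\rho^j|I|$. The cosine
in the definition of $X_I$ lies in $[1/2,1]$. Take $x=p_-+t$. The point
$p_-$ is the right endpoint of an interval of $\CC_{k+j}$, which has
length $t$ and on which $h_N$ has integral $t^\alpha$. So the points
$y\le p_-$ contribute at least $t^{\alpha-1}/(4\pi)$ to $X_I(x)$. The
points $y\ge p_+$ are at distance at least $|I|/4$ from $x$. By
\eqref{eq:growth}, they contribute $O(|I|^{\alpha-1})$, with a constant
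independent of $j$. We can therefore fix $j$, depending only on $\alpha$,
so that $X_I(p_-+t)>0$ and, by the symmetric argument, $X_I(p_+-t)<0$.
Hence there is $z_I\in J_I$ with
\[
 X_I(z_I)=0,\qquad \Delta(z_I)\ge\rho^j|I| .
\]

Let $\eta=N^{-1/2}$, with $N$ so large that $\eta\le\rho^j/4$ and
$N\ge2j$. Let $B_I=(z_I-\eta|I|,z_I+\eta|I|)$, and let $B_I^+$ be its
right half. Then $2B_I\subset J_I$, and $\Delta\approx|I|$ on $2B_I$. By
\eqref{eq:growth}, $|X_I'|\lesssim\Delta^{\alpha-2}$ on $J_I$, and so
$|X_I|\lesssim\eta|I|^{\alpha-1}$ on $B_I$. Define $\psi_I$ to be $X_I$ on
$B_I^+$, minus the mean of $X_I$ over $B_I^+$ on the left half of $B_I$,
and zero elsewhere. Then
\[
 \int\psi_I\,dx=0,\qquad\|\psi_I\|_\infty\lesssim\eta|I|^{\alpha-1}.
\]
With the sum and the union taken over $I\in\CC_k$, $0\le k\le N-j$, put
\[
 g_N=f_N+\sum_I(H\psi_I)\,e_I,\qquad G_N=\bigcup_IB_I^+ .
\]
Since $H(H\psi_I)=-\psi_I$ and the intervals $B_I$ are disjoint,
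\[
 Hg_N=Y_I\,e_I^\perp\qquad\text{almost everywhere on }B_I^+ .
\]
This is an eigenvector of $U$ for its largest eigenvalue. Its length is at
least $cv$, by \eqref{eq:Y} and \eqref{eq:sizes}. By \eqref{eq:one} and
\eqref{eq:sizes},
\[
 \int_{G_N}\op{U}\,v\,dx\approx\sum_I\eta|I|^\alpha=\eta(N-j+1)
 \gtrsim\sqrt N .
\]

It remains to bound $\int|Ug_N|$. Let $w_I=|Ue_I|$. Then $w_I=1$ on $J_I$,
and $w_I(y)\le\op{U(y)U(z_I)^{-1}}$. So $Mw_I(z_I)\lesssim1$ by
\eqref{eq:UA1}. Outside $2B_I$ the cancellation of $\psi_I$ gives
$|H\psi_I(y)|\lesssim\|\psi_I\|_\infty|B_I|^2|y-z_I|^{-2}$. On $2B_I$ we
use the Cauchy--Schwarz inequality. We obtain
\[
 \int|H\psi_I|\,w_I\,dy
 \lesssim|B_I|^{1/2}\|\psi_I\|_2+\|\psi_I\|_\infty|B_I|\,Mw_I(z_I)
 \lesssim\eta^2|I|^\alpha .
\]
Summing over $I$ gives $\int|Ug_N|\,dx\lesssim1+N\eta^2=2$. To finish,
multiply $g_N$ by $2/c$.
\end{proof}

For the Hilbert transform this construction gives growth $\sqrt N$ on the
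set where the output is an exact eigenvector. We do not know whether that
rate is optimal. For another CZO we get the full growth $N$. So, over the
class of all CZOs, the sharpness in Theorem~\ref{thm:log} does not depend
on our definition of weak type either.

\begin{lemma}\label{lem:S}
There is a CZO $S$ on $\R$ such that, for every $N\ge2$ and $x\in E_N$,
the vector $Sf_N(x)$ is a multiple of $e^\perp(x)$ and
$|Sf_N(x)|\gtrsim v(x)$.
\end{lemma}

\begin{proof}
Choose $\phi\in C_c^\infty(-1,2)$ equal to $-1$ on $[0,\rho]$ and to $1$
on $[1-\rho,1]$. Choose $\sigma\in C_c^\infty(1/4,3/4)$ equal to $1$ on
$[3/8,5/8]$. Let $\phi_I$ and $\sigma_I$ be their copies under the
increasing affine map of $[0,1]$ onto $I$, and define
\[
 Sf=\sum_{k\ge0}\sum_{I\in\CC_k}
 \Big(\frac1{|I|}\int f\phi_I\,dy\Big)\sigma_I .
\]
The functions $\sigma_I$ have disjoint supports. So $|Sf|\lesssim Mf$, and
$S$ is bounded on $L^2$. Near a point $(x,y)$ off the diagonal, at most
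one term of the kernel is nonzero, and for that term $|x-y|\le2|I|$. Hence
the kernel is $O(|x-y|^{-1})$ and its gradient is $O(|x-y|^{-2})$.

Let $I\in\CC_k$ with $k\le N-2$. Then $K_N\cap3I\subset I$. On
$K_N\cap I$, reflection in the center of $I$ preserves $h_N$ and changes
the signs of $\phi_I$ and $\theta-\theta_I$. So \eqref{eq:split} gives
\[
 Sf_N=\Big(\avg{I}|\sin(\theta-\theta_I)|\,h_N\,dy\Big)e_I^\perp
 \qquad\text{on }I^\circ .
\]
Now apply \eqref{eq:sine} and \eqref{eq:sizes}.
\end{proof}

\section{Proofs of Theorems \ref{thm:log} and \ref{thm:threshold}}
\label{sec:positive}

We return to general $U\in\A_1$ and $V\in\A_\infty$ on $\R^d$, with $q$,
$r$ and $\delta$ as in \eqref{eq:basic}. As in \cite{CIMPR}, we control
the factors $\lambda_Q$ in $\TT_\Sp$ by the reverse H\"older inequality.
We sort the cubes by the size of $a_Q$ and then make them almost disjoint.
This technique comes from \cite{DLR} and was applied to mixed inequalities
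in \cite{CR}; the comparison with averages of the second weight goes back
to \cite{S,LOP}. The new difficulty is that a whole range
$s_n(Q)\le a_Q\le s_1(Q)$ is critical. The next lemma measures its cost.

\begin{lemma}\label{lem:pack}
Let $\Sp$ be a finite sparse family and let $l\ge0$ be an integer. Put
\[
 \FF_l=\{Q\in\Sp:\ 2^{-l}s_n(Q)\le a_Q\le2^ls_1(Q)\}.
\]
Then
\[
 \sum_{Q\in\FF_l}a_Q|Q|\lesssim(l+1)\int_{\R^d}|Uf|\,\LL\,dy .
\]
\end{lemma}

\begin{proof}
Fix $L\in\{2,4,8,\dots\}$, and let $\FF$ consist of the cubes $Q\in\FF_l$
with
\[
 L/2\le1+l+\log_2\kappa_Q<L .
\]
For $Q\in\FF$ we have $2^l\kappa_Q\le2^L$, and therefore
\begin{equation}\label{eq:window}
 s_1(Q)\le2^La_Q,\qquad a_Q\le2^Ls_n(Q).
\end{equation}
For every cube $Q$ and every vector $\xi$,
\[
 s_n(Q)|V_Q^{-1}\xi|\le|U_Q\xi|\le s_1(Q)|V_Q^{-1}\xi| .
\]
Hence, if $Q,R\in\FF$, then \eqref{eq:window} and \eqref{eq:reduce} give
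\begin{equation}\label{eq:transfer}
\begin{split}
 \int_R|U_Qf|\,dy
 &\le s_1(Q)\op{V_Q^{-1}V_R}\int_R|V_R^{-1}f|\,dy\\
 &\le s_1(Q)\op{V_Q^{-1}V_R}\,\frac{a_R|R|}{s_n(R)}
 \lesssim4^La_Q\int_R\nu_Q\,dy .
\end{split}
\end{equation}

For $Q\in\FF$ and $j\ge0$, let $\Omega_j(Q)$ be the set of points of $Q$
that lie in at least $j$ cubes of $\FF$ strictly contained in $Q$. It is a
disjoint union of cubes of $\FF$. Put $t_j=\sum_{i\ge j}|\Omega_i(Q)|$.
Applying \eqref{eq:Carleson} to each of these cubes gives
$t_j\le\Lambda|\Omega_j(Q)|=\Lambda(t_j-t_{j+1})$. It follows that
\[
 |\Omega_j(Q)|\le t_j\le\Lambda(1-1/\Lambda)^j|Q| .
\]
Sum \eqref{eq:transfer} over the cubes that make up $\Omega_j(Q)$, and use
H\"older's inequality and \eqref{eq:basic}. This gives
\[
 \int_{\Omega_j(Q)}|U_Qf|\,dy\le C\,4^L(1-1/\Lambda)^{j/r'}a_Q|Q| .
\]
Take $j=j_0L$, where $j_0$ is a large integer independent of $l$, $L$ and
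$Q$. Then the right side is at most $\frac12a_Q|Q|$. Since
$a_Q|Q|=\int_Q|U_Qf|$, the $\A_1$ condition now gives
\[
 a_Q|Q|\le2\int_{Q\setminus\Omega_j(Q)}|U_Qf|\,dy
 \lesssim\int_{Q\setminus\Omega_j(Q)}|Uf|\,dy .
\]
A point lies in $Q\setminus\Omega_j(Q)$ only if $Q$ is one of the $j$
smallest cubes of $\FF$ that contain it. By Lemma~\ref{lem:sing}, every
point $y$ of a cube of $\FF$ satisfies $L\le C(l+1)\LL(y)$. Thus
\[
 \sum_{Q\in\FF}a_Q|Q|\lesssim L\int_{\{L\le C(l+1)\LL\}}|Uf|\,dy .
\]
The lemma follows on summing over $L=2,4,8,\dots$.
\end{proof}

The function $m$ in \eqref{eq:m} need not be locally integrable, so we
cannot discard an exceptional union of cubes. We estimate its contribution
one cube at a time instead.

\begin{lemma}\label{lem:sparse}
If $\Sp$ is sparse and $s_n\le m\le s_1$, then for all $t>0$,
\[
 m\big(\{\TT_\Sp f>t\,m\}\big)\lesssim\frac1t\int_{\R^d}|Uf|\,\LL\,dy .
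\]
\end{lemma}

\begin{proof}
Write $P=\int|Uf|\LL$. By homogeneity it is enough to treat one fixed
value of $t$, which we choose at the end. By monotone convergence we may
assume that $\Sp$ is finite, and we may discard the cubes with $a_Q=0$.
Split $\Sp$ into $\Sp^0=\FF_0$ and, for $l\ge1$,
\begin{align*}
 \Sp^{l}&=\{Q\in\Sp:\ 2^{l-1}s_1(Q)<a_Q\le2^ls_1(Q)\},\\
 \Sp^{-l}&=\{Q\in\Sp:\ 2^{-l}s_n(Q)\le a_Q<2^{1-l}s_n(Q)\}.
\end{align*}
Then $\Sp^{\pm l}\subset\FF_l$. For $l\in\mathbb{Z}$ let
$Z_l=\TT_{\Sp^l}f$.

We begin with the cubes whose averages are large. If $l\ge1$ and
$Q\in\Sp^l$, then \eqref{eq:sing} gives
$m\le2^{1-l}a_Q\lambda_Q\nu_Q$ almost everywhere on $Q$. By H\"older's
inequality and \eqref{eq:basic},
\[
 \int_Q\min\{m,a_Q\lambda_Q\}\,dx
 \le a_Q\int_Q\lambda_Q\,(2^{1-l}\nu_Q)^{1/q'}dx
 \lesssim2^{-l/q'}a_Q|Q| .
\]
The final bound also holds for $l=0$, since $\int_Q\lambda_Q\lesssim|Q|$.
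The function $z\mapsto\min\{m,z\}$ is subadditive on $[0,\infty)$. So
Lemma~\ref{lem:pack} gives
\begin{equation}\label{eq:large}
 m\Big(\Big\{\sum_{l\ge0}Z_l>m\Big\}\Big)
 \le\int\min\Big\{m,\sum_{l\ge0}Z_l\Big\}\,dx
 \lesssim\sum_{l\ge0}2^{-l/q'}(l+1)P\lesssim P .
\end{equation}

We next treat the cubes whose averages are small. Fix $l\ge1$ and
$0<\tau\le1$. For $Q\in\Sp^{-l}$ put
\[
 \Sigma_Q=\sum_{R\in\Sp^{-l},\ R\subseteq Q}a_R\lambda_R\chi_R,
 \qquad
 E_Q=\{x\in Q:\Sigma_Q(x)>\tau m(x)\}.
\]
For $R\in\Sp^{-l}$, \eqref{eq:sing} gives
$a_R/m\lesssim2^{-l}\omega_R$ almost everywhere on $R$. Let
$\varepsilon=\delta/(1+\delta)<1$. By H\"older's inequality and
\eqref{eq:basic}, $\int_R(\lambda_R\omega_R)^\varepsilon\lesssim|R|$.
Chebyshev's inequality, the subadditivity of $z\mapsto z^\varepsilon$ and
\eqref{eq:Carleson} now give
\begin{equation}\label{eq:EQ}
 |E_Q|\lesssim(2^l\tau)^{-\varepsilon}
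 \sum_{R\in\Sp^{-l},\ R\subseteq Q}\int_R(\lambda_R\omega_R)^\varepsilon\,dx
 \lesssim(2^l\tau)^{-\varepsilon}|Q| .
\end{equation}

Suppose that $Z_{-l}(x)>2\tau m(x)$. Consider the cubes $Q\in\Sp^{-l}$
with $x\in Q\setminus E_Q$. If there are any, they all lie in a largest
one, $Q^*$. Their total contribution to $Z_{-l}(x)$ is then at most
$\Sigma_{Q^*}(x)\le\tau m(x)$. Therefore
\[
 \tau m(x)\le\sum_{Q\in\Sp^{-l}}a_Q\lambda_Q(x)\chi_{E_Q}(x).
\]
Let $\beta=\varepsilon/q'<1$. By H\"older's inequality, \eqref{eq:basic}
and \eqref{eq:EQ}, we have
$\int_{E_Q}\lambda_Q\lesssim(2^l\tau)^{-\beta}|Q|$. Integrating the last
display and using Lemma~\ref{lem:pack}, we get
\[
 m\big(\{Z_{-l}>2\tau m\}\big)\lesssim\tau^{-2}2^{-l\beta}(l+1)P .
\]
With $\tau=\tau_l=2^{-l\beta/4}$ this yields
\begin{equation}\label{eq:small}
 \sum_{l\ge1}m\big(\{Z_{-l}>2\tau_lm\}\big)
 \lesssim\sum_{l\ge1}2^{-l\beta/2}(l+1)P\lesssim P .
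\end{equation}

Finally, take $t=1+2\sum_{l\ge1}\tau_l$. Then $\{\TT_\Sp f>tm\}$ is
contained in the union of the sets in \eqref{eq:large} and
\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
If $f$ has compact support, then \eqref{eq:m} follows from
Theorem~\ref{thm:sparse} and Lemma~\ref{lem:sparse}. For general
$f\in L^2$, let $f^k=f\chi_{\{|x|\le k\}}$. Then $M_Uf^k$ increases to
$M_Uf$, and $Tf^k\to Tf$ almost everywhere along a subsequence. So
\eqref{eq:m} follows from Fatou's lemma.

By \eqref{eq:coords}, $s_i|(Tf)_i|\le|UTf|$ and
$s_i(\MM f)_i\le M_Uf$. Apply \eqref{eq:m} with $m=s_i$ and sum over $i$
to obtain \eqref{eq:log}.

For the sharpness, first let $d=1$ and $n=2$, and use the weights of
Section~\ref{sec:fail}. For every $\varepsilon>0$ we have
$\Phi(t)\le\varepsilon t+C_\varepsilon$. So Lemma~\ref{lem:test} gives
$\int|Uf_N|\Phi(\LL)\,dx=o(N)$, whereas $\wk{Hf_N}$ and $\wk{\MM f_N}$ are
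at least $cN$. For $n>2$, replace $U$ by $U\oplus\Id$ and $f_N$ by
$(f_N,0)$, and keep $V=v\,\Id$. This does not change $s_1$ or $\kappa$.

For $d>1$, write $x=(x_1,x')$ and regard the weights as functions of
$x_1$. This changes neither their classes nor $\LL$. For $\MM$, use the
function $f_N(x_1)\chi_{[0,1]^{d-1}}(x')$ and average over cubes
$I\times Q'$ with $Q'\subset[0,1]^{d-1}$. For the Riesz transform $R_1$,
use $f^A(x)=f_N(x_1)\chi_{[0,A]^{d-1}}(x')$. The change of variables
$x'\mapsto Ax'$ produces the same factor $A^{d-1}$ on both sides of the
inequality, and it turns the multiplier of $R_1$ into
$-i\xi_1(\xi_1^2+A^{-2}|\xi'|^2)^{-1/2}$. Hence
\[
 (R_1f^A)(x_1,Ax')\longrightarrow Hf_N(x_1)\chi_{[0,1]^{d-1}}(x')
 \qquad\text{in $L^2$ as }A\to\infty .
\]
By Fatou's lemma along a subsequence, the inequality for $R_1$ with the
factor $\Phi(\LL)$ would imply the same inequality for $H$ and $f_N$,
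uniformly in $N$. We have just seen that this is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $V_i=s_iU^{-1}$. In each of the three cases we show that
$V_i\in\A_\infty$ for every $i$. This is enough. Indeed,
$UV_i=s_i\,\Id$ has condition number $1$, so Theorem~\ref{thm:log} for the
pair $(U,V_i)$ gives \eqref{eq:m} with $m=s_i$ and without the factor
$\LL$. Summing over $i$ gives \eqref{eq:main}, as in the previous proof.

In case (1), let $c_Q$ be the average of $s_i$ over $Q$, and let
$D_Q=c_QU_Q^{-1}$. Almost everywhere on $Q$,
\[
 \op{V_iD_Q^{-1}}\lesssim\frac{s_i}{c_Q},\qquad
 \op{D_QV_i^{-1}}=\frac{c_Q}{s_i}\,\lambda_Q .
\]
The first function has bounded averages. So does a small power of the
second, by H\"older's inequality, \eqref{eq:basic} and $s_i\in A_\infty$.
Lemma~\ref{lem:Ainf}(b) gives $V_i\in\A_\infty$.

In case (2), \eqref{eq:basic} holds with the given $q$ and $r$. Since
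$1/q+1/r\le1$, H\"older's inequality and \eqref{eq:sing} give
\[
 \int_Q\frac{s_i(x)}{s_i(Q)}\,dx\le\int_Q\lambda_Q\nu_Q\,dx\lesssim|Q|,
 \qquad
 \int_Q\Big(\frac{s_i(Q)}{s_i(x)}\Big)^{\delta}dx
 \lesssim\int_Q\omega_Q^\delta\,dx\lesssim|Q| .
\]
By Lemma~\ref{lem:Ainf}(b) with $n=1$, each $s_i$ is in $A_\infty$, and we
are in case (1).

In case (3), $V_i=v_i\,\Id$, where $v_i$ is the $i$-th eigenvalue of $V$.
The constant weight $\Id$ lies in every reverse H\"older class, so the
argument of case (2), applied to the pair $(\Id,V)$, shows that
$v_i\in A_\infty$. Hence $V_i\in\A_\infty$.

Finally, suppose that $1/q+1/r>1$. The weights of Theorem~\ref{thm:fail}
lie in $\A_1\cap RH_q$ and $\A_1\cap RH_r$. Extend them to $\R^d$ and to
size $n$ as in the proof of Theorem~\ref{thm:log}. That proof, with
$\Phi=1$, shows that \eqref{eq:main} fails for $\MM$ and for the first
Riesz transform.
\end{proof}

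\end{document}
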